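\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Pn}{\mathcal{P}(n)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{A Short Proof of the Mixed Moment Formula for Random
Vandermonde Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ryan and Debbah on the
asymptotic mixed moments of a random Vandermonde matrix and diagonal
matrices. After a triangular change of coefficients, their limit
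formula holds exactly at every matrix size, and the theorem follows
with no error term to estimate. The phase distribution is arbitrary,
and the diagonal entries may be complex and unbounded. We also give a
short evaluation of the coefficients in the formula, and show that the
coefficients of order $n\geq 2$ all exist if and only if the phase
distribution has a density in $L^n$. An application to deconvolution
at finite size is included.
\end{abstract}

\section{Introduction}
Sampling a bandlimited signal at random instants, or observing randomly
placed sources with a linear antenna array, leads to the $N\times L$
matrix
\begin{equation}\label{vandermonde}
 \V=\frac{1}{\sqrt N}
 \begin{pmatrix}
  1&\cdots&1\\
  e^{-j\omega_1}&\cdots&e^{-j\omega_L}\\
  \vdots&\ddots&\vdots\\
  e^{-j(N-1)\omega_1}&\cdots&e^{-j(N-1)\omega_L}
 \end{pmatrix},
\end{equation}
where $\omega_1,\omega_2,\ldots$ are independent copies of a random
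phase $\omega$. Powers and gains enter such models as diagonal
matrices. The main theorem of Ryan and Debbah \cite[Theorem~1]{RD}
expresses the mixed moments of these matrices and $\V^H\V$, in the
limit $L/N\to c$, as a sum over set partitions. Its one assumption on
$\omega$ is that certain expansion coefficients $K_{\rho,\omega}$
exist.

The proof in \cite{RD} sorts the terms of the trace according to which
column indices coincide. This produces sums over pairwise distinct
indices. These do not factor, so the missing terms are added and then
estimated. Boedihardjo and Dykema \cite[Proposition~2.2]{BD} also pass
through sums over distinct indices. They treat uniform phases, with
diagonal matrices sampled from continuous functions on both sides of
$\V$.

Verifying the assumption on $\omega$ has taken more work. For uniform
phases the coefficients are volumes of polytopes \cite{NCV,RD}.
Continuous densities are handled in \cite[Theorem~3]{RD}, and for
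several independent matrices in \cite{RD2}. Tucci and Whiting
\cite{TW} admit densities which lie in every $L^q$, $q<\infty$, and
have nonnegative Fourier coefficients. Finding a necessary and
sufficient condition is described in \cite{RD} as seemingly hard.

In this paper the sums over distinct indices are never formed. We
adjust the coefficients first, by a recursion which does not involve
the diagonal matrices. One interchange of summation then gives an exact
formula, and the theorem is its termwise limit. A separate short
argument evaluates the coefficients, and we show that it reaches every
phase distribution to which the theorem applies. The ideas borrowed
from other work are identified in Section~\ref{sec:discussion}.

Section~\ref{sec:essentials} fixes the notation and
Section~\ref{sec:results} states the results.
Section~\ref{sec:discussion} compares the proofs with earlier ones, and
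Section~\ref{sec:applications} applies the exact formula. The proofs
are in the appendices. That of the main theorem is
Appendix~\ref{app:main}, which depends only on the definitions.

\section{Background essentials}\label{sec:essentials}
Matrices and vectors are in boldface, $(\cdot)^H$ is the conjugate
transpose, $\Tr$ is the trace, and $\tr_L=L^{-1}\Tr$. Phases take
values in $\T=\R/2\pi\Z$. We write $u$ for the uniform probability
measure on $\T$, and also on $\T^k$. The spaces $L^q$ refer to $u$.
The entries of the Gram matrix are
\begin{equation}\label{gram}
 (\V^H\V)(l,l')=g_N(\omega_l-\omega_{l'}),\quad
 g_N(x)=\frac1N\sum_{m=0}^{N-1}e^{jmx}.
\end{equation}

Let $\Pn$ be the set of partitions of $\{1,\ldots,n\}$. For
$\rho=\{W_1,\ldots,W_k\}\in\Pn$ we put $|\rho|=k$, and $b(r)=i$ when
$r\in W_i$. The position $r$ is always read modulo $n$. We write
$\rho\leq\sigma$ if each block of $\rho$ lies in a block of $\sigma$.
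Thus $\rho<\sigma$ implies $|\rho|>|\sigma|$. The partition into
singletons is $0_n$.

\begin{definition}
Let $\D_r=\D_r(N)$, $1\leq r\leq n$, be deterministic complex diagonal
$L\times L$ matrices. We set
\begin{align*}
 M_{n,N}&=\E\,\tr_L\big(\D_1\V^H\V\cdots\D_n\V^H\V\big),\\
 D_{\rho,N}&=\prod_{W\in\rho}\tr_L\Big(\prod_{r\in W}\D_r\Big).
\end{align*}
The $\D_r$ have a \emph{joint limit distribution} if the normalized
trace of every product of them converges as $N\to\infty$. In that case
$D_\rho=\lim_N D_{\rho,N}$ exists for every $\rho$.
\end{definition}

\begin{definition}
For $\rho\in\Pn$, let
\begin{equation}\label{kdef}
 K_{\rho,\omega,N}=N^{|\rho|-1}\,
 \E\prod_{r=1}^n g_N(\omega_{b(r)}-\omega_{b(r+1)}).
\end{equation}
The \emph{expansion coefficient} $K_{\rho,\omega}$ is the limit of
(\ref{kdef}) as $N\to\infty$, if there is a finite limit.
\end{definition}

This is \cite[Definition~8]{RD}, since
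$Ng_N(x)=(1-e^{jNx})/(1-e^{jx})$. We need one further family of
numbers.

\begin{definition}
The \emph{corrected coefficients} are defined recursively, starting
from $\sigma=0_n$, by
\begin{equation}\label{cdef}
 C_{\sigma,N}=K_{\sigma,\omega,N}
 -\sum_{\rho<\sigma}N^{|\sigma|-|\rho|}\,C_{\rho,N}.
\end{equation}
\end{definition}

They depend on the phase distribution, but not on $L$ or on the $\D_r$.

\section{Statement of main results}\label{sec:results}
The second assertion below is \cite[Theorem~1]{RD}. The first is the
identity from which we obtain it.

\begin{theorem}\label{thm:main}
For every phase distribution and all $n,N,L\geq1$,
\begin{equation}\label{exact}
 M_{n,N}=\sum_{\rho\in\Pn}C_{\rho,N}
 \Big(\frac LN\Big)^{|\rho|-1}D_{\rho,N}.
\end{equation}
If $L/N\to c\in[0,\infty)$, the $\D_r$ have a joint limit distribution,
and $K_{\rho,\omega}$ exists for all $\rho\in\Pn$, then
\begin{equation}\label{limit}
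 \lim_{N\to\infty}M_{n,N}
 =\sum_{\rho\in\Pn}K_{\rho,\omega}\,c^{|\rho|-1}D_\rho .
\end{equation}
\end{theorem}

Here $0^0=1$. Appendix~\ref{app:main} contains the proof. The rest of
this section concerns the existence and the values of the
$K_{\rho,\omega}$.

\subsection{Uniform $\omega$}
The following fact is known \cite{NCV,RD}. For completeness,
Appendix~\ref{app:uniform} gives the usual counting argument.

\begin{proposition}\label{prop:uniform}
For every $\rho\in\Pn$, the coefficient $K_{\rho,u}$ of the uniform
phase distribution exists. It is the volume of a convex polytope in
$[0,1]^{n+1-|\rho|}$.
\end{proposition}

\subsection{$\omega$ with density in $L^k$}
Neither continuity of the density nor a condition on its Fourier
coefficients is needed to reduce to the uniform case.

\begin{theorem}\label{thm:density}
Let $\rho\in\Pn$ have $k$ blocks, and let $\omega$ have a Lebesgue
density $p_\omega\in L^k$. Then $K_{\rho,\omega}$ exists, and
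\begin{equation}\label{kvalue}
 K_{\rho,\omega}=K_{\rho,u}I_k,\quad
 I_k=(2\pi)^{k-1}\int_0^{2\pi}p_\omega(x)^k\,dx.
\end{equation}
\end{theorem}

This is proved in Appendix~\ref{app:density}. It contains
\cite[Theorem~3]{RD}, where the continuous density is taken to be
bounded, as well as \cite[Theorem~1]{TW}.

\subsection{General $\omega$}
The integrability condition describes exactly when the assumption of
Theorem~\ref{thm:main} holds.

\begin{theorem}\label{thm:criterion}
Let $n\geq2$ and $L/N\to c\in(0,\infty)$. For an arbitrary phase
distribution, the following are equivalent:
\begin{enumerate}
 \item $\omega$ has a density in $L^n$;
 \item $K_{\rho,\omega}$ exists for every $\rho\in\Pn$;
 \item $\E\,\tr_L\big((\V^H\V)^n\big)$ stays bounded as $N\to\infty$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:criterion} for the proof. As an example, if
$p_\omega(x)$ is proportional to $|x-\alpha|^{-s}$ with $0<s<1$ and
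$\alpha\in(0,2\pi)$, the coefficients of order $n$ all exist precisely
when $ns<1$.

\section{Discussion}\label{sec:discussion}

\subsection{The moment formula}
The argument in \cite[Appendix~A]{RD} is elementary, and like ours it
begins by expanding the trace. It then splits the sum into classes,
completes each class to a sum which factors, and bounds the added
terms. The bound displayed there counts these terms without accounting
for the entries of the $\D_r$. This suffices for uniformly bounded
entries. A joint limit distribution allows unbounded ones, as
$\D(l,l)=\log(L/l)$ shows, and these require an additional argument.

In Appendix~\ref{app:main}, the recursion (\ref{cdef}) takes the place
of the splitting, the completion and the bound. No inequality is
applied to the diagonal matrices, so their size never matters. The same
lines give the moments at finite size for every $n$ and every phase
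distribution. In \cite[Appendix~F]{RD} these are worked out in a second
computation, for uniform phases and $n\leq4$.

The recursion is an instance of M\"obius inversion \cite{Rota},
although the M\"obius function itself is not needed. The computation in
\cite[Appendix~F]{RD} uses the dual recursion, which acts on the sums of
diagonal entries. Performing the inversion on the random side is the
idea behind classical cumulants, and behind Gabriel's
finite-dimensional cumulants of permutation-invariant matrices
\cite{Gabriel}.

\subsection{The expansion coefficients}
The obstacle in Theorem~\ref{thm:density} is that $N\int|g_N|\,du$
grows like $\log N$. In \cite[Appendix~H]{RD} it is overcome by cutting
the torus into cells, comparing with a multiple lattice sum, and
bounding that sum by iterated convolutions of fractional powers. The
method of \cite{TW} requires absolute convergence of a series of
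products of Fourier coefficients. As noted there, this does not follow
from integrability of the density.

In Appendix~\ref{app:density} we share the smallest factor in
(\ref{kdef}) among the other factors. This lifts their exponents above
$1$ and removes the logarithm, after which a single one-dimensional
integral suffices. The surrounding strategy, which tests a kernel of
Fej\'er type against a continuous correlation function, is taken from
the theory of generalized Szeg\H{o} theorems; see Avram and Brown
\cite{AB} and Avram, Leonenko and Sakhno \cite{ALS}. The lower bound in
Appendix~\ref{app:criterion} is Berezin's convexity argument
\cite{Berezin}. No theorem from these papers is assumed.

\section{Applications}\label{sec:applications}
Deconvolution asks for the moments of $\D$ given those of $\D\V^H\V$.
Take all $\D_r=\D$, and use the scaled moments $m_n=(L/N)M_{n,N}$ and
$d_n=(L/N)\tr_L(\D^n)$. Put $J_k=K_{0_k,\omega,N}$. Since $g_N(0)=1$,
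we have $J_1=1$, and $K_{\rho,\omega,N}=J_{|\rho|}$ whenever $n\leq3$.
Equations (\ref{cdef}) and (\ref{exact}) give $m_1=d_1$ and
\begin{align*}
 m_2&=\Big(1-\frac{J_2}{N}\Big)d_2+J_2d_1^2,\\
 m_3&=\Big(1-\frac{3J_2}{N}+\frac{2J_3}{N^2}\Big)d_3\\
    &\quad+3\Big(J_2-\frac{J_3}{N}\Big)d_2d_1+J_3d_1^3.
\end{align*}
These hold for every phase distribution, and can be solved successively
for $d_1,d_2,d_3$ when the leading coefficients are nonzero. For
uniform phases $J_2=J_3=1$, and we recover the first three formulas of
\cite[Theorem~2]{RD}. For the antenna array model of
\cite[Section~V-A]{RD}, they can replace the asymptotic approximations
used in the Vandermonde stage of the deconvolution.

\section{Conclusion and further directions}
The mixed moment formula of Ryan and Debbah is the termwise limit of an
identity proved by one interchange of summation. Its assumption on the
phases holds at order $n\geq2$ exactly for densities in $L^n$, and the
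coefficients are then always given by (\ref{kvalue}).

Theorem~\ref{thm:criterion} concerns all partitions of a given order
together. We have not determined whether the existence of
$K_{\rho,\omega}$ for a single, arbitrary $\rho$ with $|\rho|\geq2$
forces a density in $L^{|\rho|}$.

\appendices

\section{The proof of Theorem~\ref{thm:main}}\label{app:main}
For $l\in\{1,\ldots,L\}^n$, let $\sigma=\ker l$ be the partition in
which $r$ and $s$ share a block exactly when $l_r=l_s$. The phases are
i.i.d., so (\ref{kdef}) and then (\ref{cdef}) give
\begin{align*}
 \E\prod_{r=1}^n g_N(\omega_{l_r}-\omega_{l_{r+1}})
 &=N^{1-|\sigma|}K_{\sigma,\omega,N}\\
 &=\sum_{\rho\leq\ker l}N^{1-|\rho|}C_{\rho,N}.
\end{align*}
Multiply by $L^{-1}\prod_r\D_r(l_r,l_r)$ and sum over $l$. By
(\ref{gram}) the left side becomes $M_{n,N}$, so
\[
 M_{n,N}=\sum_{\rho\in\Pn}\frac{C_{\rho,N}}{LN^{|\rho|-1}}
 \sum_{l:\,\ker l\geq\rho}\ \prod_{r=1}^n\D_r(l_r,l_r).
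\]
The inner sum has one unrestricted index for each block of $\rho$. It
therefore equals $L^{|\rho|}D_{\rho,N}$, which proves (\ref{exact}).

Every power of $N$ in (\ref{cdef}) is negative. If the
$K_{\sigma,\omega}$ exist, induction upward from $0_n$ thus gives
$C_{\sigma,N}\to K_{\sigma,\omega}$ for all $\sigma$. Letting
$N\to\infty$ in the finite sum (\ref{exact}) proves (\ref{limit}).
\done

\section{The proof of Proposition~\ref{prop:uniform}}
\label{app:uniform}
Let $k=|\rho|$ and $d=n+1-k$. Form the directed multigraph
$\Gamma_\rho$ on $\{1,\ldots,k\}$ whose $r$th edge runs from $b(r)$ to
$b(r+1)$. Its $n$ edges form a closed walk through all vertices. Call
$(m_1,\ldots,m_n)\in\R^n$ a \emph{flow} if, at each vertex, the $m_r$
on the incoming edges and on the outgoing edges have equal sums.
Expanding each $g_N$ in (\ref{kdef}) and using orthogonality of the
exponentials, we get
\[
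 K_{\rho,u,N}=N^{-d}\,\#\{\text{flows in }\{0,\ldots,N-1\}^n\}.
\]

Fix a spanning tree, and prescribe values $y\in\R^d$ on the $d$ edges
outside it. Solving the vertex equations one leaf at a time determines
the values on the tree as integer linear combinations of the entries of
$y$. The equation at the last vertex then holds, since the $k$
equations sum to zero. So $y$ extends to a unique flow $m(y)$, which is
integral exactly when $y$ is. The set $P=\{y:m(y)\in[0,1)^n\}$ is a
convex polytope in $[0,1]^d$ with some faces removed. Hence
$K_{\rho,u,N}=N^{-d}\#(P\cap N^{-1}\Z^d)$ is a Riemann sum converging
to the volume of $P$. \done

\section{The proof of Theorem~\ref{thm:density}}\label{app:density}
Let $f=2\pi p_\omega$, so that $I_k=\int f^k\,du$. For $x\in\T^k$ put
$z_r=x_{b(r)}-x_{b(r+1)}$, represented in $(-\pi,\pi]$, and
\begin{align*}
 F_N(x)&=N^{k-1}\prod_{r=1}^n g_N(z_r),\\
 h(x)&=\int_\T\prod_{i=1}^k f(x_i+t)\,du(t).
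\end{align*}
By H\"older's inequality and the continuity of translation in $L^k$,
the function $h$ is continuous and $0\leq h\leq I_k$. It equals $I_k$
when $x_1=\cdots=x_k$. Now
$K_{\rho,\omega,N}=\int F_N(x)\prod_i f(x_i)\,du(x)$, and $F_N$ is
unchanged when the same $t$ is added to all $x_i$. Averaging over $t$
gives
\begin{equation}\label{difference}
 K_{\rho,\omega,N}-I_kK_{\rho,u,N}=\int_{\T^k}F_N\,(h-I_k)\,du.
\end{equation}
By Proposition~\ref{prop:uniform}, it is enough to show that this tends
to $0$.

The geometric sum formula gives $|g_N(z)|\leq\min(1,\pi/(N|z|))$ for
$|z|\leq\pi$. With $q=1+1/n$, it follows that
\begin{equation}\label{onedim}
 \int_\T|g_N|^q\,du\leq\frac1N\int_0^\infty\min(1,t^{-q})\,dt
 =\frac{n+1}{N}.
\end{equation}
Let $\gamma(x)=\min_r|g_N(z_r)|^{1/n}$. If the minimum is attained at
$r=s$, then
$|g_N(z_s)|=\gamma^n\leq\gamma\prod_{r\neq s}|g_N(z_r)|^{1/n}$.
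Therefore
\begin{equation}\label{share}
 |F_N(x)|\leq\gamma(x)\sum_{s=1}^n N^{k-1}\prod_{r\neq s}|g_N(z_r)|^q.
\end{equation}
The edges of the graph $\Gamma_\rho$ of Appendix~\ref{app:uniform} form
a closed walk, so it has a spanning tree avoiding any given edge $s$.
In the $s$th summand of (\ref{share}), bound the factors outside this
tree by $1$, and integrate out one leaf at a time. By (\ref{onedim}),
the summand has integral at most $(n+1)^{k-1}$. The modulus of
(\ref{difference}) is thus at most
\begin{equation}\label{supbound}
 n(n+1)^{k-1}\sup_x\,\gamma(x)\,|h(x)-I_k|.
\end{equation}

Let $\epsilon>0$. Since $h$ is uniformly continuous and $\Gamma_\rho$
is connected, there is a $\delta>0$ such that $|h-I_k|\leq\epsilon$
whenever all $|z_r|\leq\delta$. At all other points,
$\gamma\leq(\pi/(N\delta))^{1/n}$. As $\gamma\leq1$ everywhere, the
supremum in (\ref{supbound}) is at most
$\epsilon+I_k(\pi/(N\delta))^{1/n}$. Let $N\to\infty$, and then
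$\epsilon\to0$. \done

\section{The proof of Theorem~\ref{thm:criterion}}
\label{app:criterion}
Since $L^n\subset L^k$ for $k\leq n$, Theorem~\ref{thm:density} shows
that 1) implies 2). Theorem~\ref{thm:main} with $\D_r=\mathbf{I}_L$
shows that 2) implies 3).

Assume 3). The unit vectors
\[
 \bv(x)=N^{-1/2}\big(1,e^{-jx},\ldots,e^{-j(N-1)x}\big)^T
\]
satisfy $\int\bv\bv^H\,du=N^{-1}\mathbf{I}_N$. For the positive
semidefinite matrix $\A=\V\V^H$ we have
\[
 \E\,\bv^H\A\bv=\frac LN f_N,\quad
 f_N(x)=\E\,N|g_N(x-\omega)|^2.
\]
Apply Jensen's inequality in an eigenbasis of $\A$, and then to the
expectation. This yields
\begin{align*}
 \E\,\tr_L\big((\V^H\V)^n\big)
 &=\frac NL\int\E\,\bv^H\A^n\bv\,du\\
 &\geq\frac NL\int\big(\E\,\bv^H\A\bv\big)^n\,du\\
 &=\Big(\frac LN\Big)^{n-1}\|f_N\|_n^n.
\end{align*}
As $c>0$, the norms $\|f_N\|_n$ are bounded by some $B$. The function
$N|g_N|^2$ is the Fej\'er kernel, and the Fej\'er means of a continuous
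function $\varphi$ on $\T$ converge uniformly to $\varphi$. Hence
\[
 |\E\,\varphi(\omega)|
 =\lim_{N\to\infty}\Big|\int\varphi f_N\,du\Big|
 \leq B\,\|\varphi\|_{n/(n-1)}.
\]
Continuous functions are dense in $L^{n/(n-1)}$, whose dual is $L^n$.
So there is an $f\in L^n$ with $\E\,\varphi(\omega)=\int\varphi f\,du$
for all continuous $\varphi$. Then $f/(2\pi)$ is a density of $\omega$,
which proves 1). \done

\begin{thebibliography}{10}

\bibitem{RD}
{\O}.~Ryan and M.~Debbah, ``Asymptotic behaviour of random Vandermonde
matrices with entries on the unit circle,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, 2009. arXiv:0802.3570.

\bibitem{BD}
M.~Boedihardjo and K.~Dykema, ``Asymptotic $*$-moments of some random
Vandermonde matrices,'' \emph{Adv. Math.}, vol.~318, 2017.
arXiv:1602.02815.

\bibitem{NCV}
A.~Nordio, C.-F.~Chiasserini, and E.~Viterbo, ``Reconstruction of
multidimensional signals from irregular noisy samples,'' \emph{IEEE
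Trans. Signal Process.}, vol.~56, 2008.

\bibitem{RD2}
{\O}.~Ryan and M.~Debbah, ``Convolution operations arising from
Vandermonde matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
arXiv:0910.4624.

\bibitem{TW}
G.~H.~Tucci and P.~A.~Whiting, ``Eigenvalue results for large scale
random Vandermonde matrices with unit complex entries,'' \emph{IEEE
Trans. Inf. Theory}, vol.~57, 2011. arXiv:1010.0624.

\bibitem{Rota}
G.-C.~Rota, ``On the foundations of combinatorial theory I. Theory of
M\"obius functions,'' \emph{Z. Wahrscheinlichkeitstheorie verw.
Gebiete}, vol.~2, pp.~340--368, 1964.

\bibitem{Gabriel}
F.~Gabriel, ``Combinatorial theory of permutation-invariant random
matrices II: Cumulants, freeness and L\'evy processes,''
arXiv:1507.02465.

\bibitem{AB}
F.~Avram and L.~Brown, ``A generalized H\"older inequality and a
generalized Szeg\H{o} theorem,'' \emph{Proc. Amer. Math. Soc.},
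vol.~107, pp.~687--695, 1989.

\bibitem{ALS}
F.~Avram, N.~Leonenko, and L.~Sakhno, ``On a Szeg\H{o} type limit
theorem, the H\"older--Young--Brascamp--Lieb inequality, and the
asymptotic theory of integrals and quadratic forms of stationary
fields,'' arXiv:0803.2441.

\bibitem{Berezin}
F.~A.~Berezin, ``Covariant and contravariant symbols of operators,''
\emph{Math. USSR-Izv.}, vol.~6, pp.~1117--1151, 1972.

\end{thebibliography}
\end{document}
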